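\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rmrk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\GHto}{\stackrel{\mathrm{GH}}{\longrightarrow}}
\newcommand{\Fto}{\stackrel{\mathcal{F}}{\longrightarrow}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[IMCF and the sharp Ricci threshold]{Inverse Mean Curvature Flow and the Sharp Ricci Threshold for Stability of the Positive Mass Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider regions of $3$-manifolds with nonnegative scalar curvature that are foliated by smooth solutions of Inverse Mean Curvature Flow along which the Hawking mass tends to a constant. The only control placed on the flow is $|A|\le \Lambda(t)H$ with $\Lambda$ integrable. With no further hypothesis, the leaves become round and the volumes converge. If the negative part of $Rc(\nu,\nu)$ is uniformly integrable in $L\log L$, then the regions converge to a flat or Schwarzschild annulus in the uniform, Gromov--Hausdorff and intrinsic flat senses. This contains the stability theorems of Allen and removes their H\"older, mean curvature, diameter, isoperimetric and convexity hypotheses. Two examples show that $L\log L$ is the exact threshold and that the bound on $|A|/H$ cannot be dropped.
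\end{abstract}

\maketitle

\section{Introduction}

By the Positive Mass Theorem (PMT) of Schoen and Yau \cite{SY} and Witten \cite{W}, a complete asymptotically flat $3$-manifold with nonnegative scalar curvature has nonnegative ADM mass, and only Euclidean space has mass zero. Huisken and Ilmanen \cite{HI} recovered this theorem, and proved the Riemannian Penrose Inequality (RPI), from Geroch's monotonicity of the Hawking mass under Inverse Mean Curvature Flow (IMCF). Their proof raises a quasi-local stability question. If the Hawking mass is nearly constant along a smooth IMCF, must the region swept out be close to a Euclidean or Schwarzschild annulus?

Stability of the PMT under Sormani--Wenger Intrinsic Flat (SWIF) convergence was proved by Lee and Sormani \cite{LS} in rotational symmetry. In general, Dong and Song \cite{DS1} obtain measured Gromov--Hausdorff (GH) convergence after removing a set of small boundary area; see Dong \cite{D} for the RPI and Wang and Zhang \cite{WZ} for higher dimensions. If nothing is removed, the drawstrings of Kazaras and Xu \cite{KX1,KX2} can create shortcuts. They are excluded by a lower bound on the Ricci tensor \cite{KKL} or by an $L^p$ bound, $p>3/2$, on the full curvature tensor \cite{DS2}. These stability theorems use an asymptotically flat end and its ADM mass. We refer to \cite{So} for a survey.

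The quasi-local question was taken up by Allen \cite{A1,A2,A3}. He works in a class $\mathcal M$ of flows with $m_H(\Sigma_0)\ge0$, with uniform bounds $0<H_0\le H\le H_1$ and $|A|\le A_1$, and with a uniform lower bound on the isoperimetric constant of $\Sigma_0$. The main theorem of \cite{A2} gives uniform, GH and SWIF convergence to a flat annulus when $m_H(\Sigma_T^i)\to0$, provided that the Gauss curvature, the scalar curvature and $Rc(\nu,\nu)$ are bounded in $C^{0,\alpha}$, the leaves have bounded diameter, and $H_i(\cdot,0)^2\le 4/r_0^2+C/i$. We determine how much curvature control is really needed.

We write $g$, $\nu$, $H$, $A$, $\mathring A$ and $d\mu$ for the induced metric, outer normal, mean curvature, second fundamental form, its trace-free part and the area form of a leaf. The Hawking mass is $m_H(\Sigma)=(16\pi)^{-3/2}|\Sigma|^{1/2}(16\pi-\int_\Sigma H^2d\mu)$. The ambient scalar curvature is $R$, and $Rc_-=\max\{-Rc(\nu,\nu),0\}$.

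\begin{Def}
Fix $r_0,T>0$ and $\Lambda\in L^1(0,T)$ with $\Lambda\ge1$. The class $\mathcal N_{r_0}^{T,\Lambda}$ consists of the regions $U_T$ with $R\ge0$ that are foliated by a smooth IMCF of closed connected surfaces $\Sigma_t$, $0<t<T$, with
\[
H>0,\qquad |\Sigma_t|=4\pi r_0^2e^t,\qquad |A|\le\Lambda(t)H .
\]
The flow need not extend smoothly to $t=0$ or $t=T$. We give $U_T$ its intrinsic distance and do not distinguish it from its completion.
\end{Def}

Let $r=r_0e^{t/2}$, let $\sigma$ be the unit round metric on $S^2$, and fix $m<r_0/2$. The metric of a region $U_T^i$ and the model metric on $S^2\times(0,T)$ are
\[
\hat g^i=H_i^{-2}dt^2+g^i_t,\qquad \bar g=\bar w^{-2}dr^2+r^2\sigma,\qquad \bar w=(1-2m/r)^{1/2}.
\]
Their distance functions are $d_i$ and $\bar d$. Thus $\bar g$ is a Schwarzschild annulus, flat when $m=0$. Our mass assumption is
\begin{equation}\label{mass}
\sup_{0<t<T}|m_H(\Sigma^i_t)-m|\to0 .
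\end{equation}
For $m=0$ it follows by monotonicity from $m_H(\Sigma_0^i)\ge0$ and $m_H(\Sigma_T^i)\to0$. The first theorem assumes nothing about curvature beyond $R\ge0$.

\begin{thm}\label{T1}
Let $U_T^i\in\mathcal N_{r_0}^{T,\Lambda}$ satisfy \eqref{mass}. For large $i$ one can identify $U_T^i$ with $S^2\times(0,T)$, leaves going to spheres and flow lines to rays, so that:
\begin{enumerate}
\item[(a)] $r^{-2}g_t^i\to\sigma$ in $L^p$ for every $p<\infty$, and the distance functions of $r^{-2}g^i_t$ converge uniformly to $d_\sigma$, both uniformly in $t$;
\item[(b)] $1/H_i\to r/(2\bar w)$ in $L^1$, and $\Vol(\hat g^i)\to\Vol(\bar g)$;
\item[(c)] $\limsup_{i\to\infty}\sup\,(d_i-\bar d)\le0$.
\end{enumerate}
\end{thm}

Shortcuts are therefore the only obstruction to stability. The main theorem rules them out.

\begin{thm}\label{T2}
Let $U_T^i\in\mathcal N_{r_0}^{T,\Lambda}$ satisfy \eqref{mass}. Suppose that for all $0<t_1<t_2<T$
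\begin{equation}\label{ricci}
\lim_{N\to\infty}\limsup_{i\to\infty}\int_{t_1}^{t_2}\int_{\Sigma_t^i\cap\{Rc^i_->N\}}Rc^i_-\log Rc^i_-\,d\mu\,dt=0 .
\end{equation}
Then $d_i\to\bar d$ uniformly, the volumes converge, and
\[
(U_T^i,\hat g^i)\GHto(S^2\times[0,T],\bar g),\qquad (U_T^i,\hat g^i)\Fto(S^2\times[0,T],\bar g).
\]
\end{thm}

For instance, \eqref{ricci} holds if $Rc^i_-$ is bounded in $L^p(d\mu\,dt)$ for some $p>1$.

\begin{rmrk}
The case $m=0$ contains all four main theorems of \cite{A2}. In Theorems 1.2 and 1.4 there, $|A|\le (A_1/H_0)H$. In Theorems 1.6 and 1.7 there, such a bound holds on a fixed middle interval, and the remaining leaves are convex, so that $|A|\le H$. In each case $Rc(\nu,\nu)$ is bounded on compact time intervals. For the last two theorems we also upgrade SWIF convergence to GH convergence. Our class further allows nonconvex leaves with $H\to0$ at the ends, for instance when $|A|\le A_1$ and $1/H\le f(t)\in L^1$. We identify one leaf with $S^2$ conformally, where \cite{A2} uses an area preserving map; this has no effect on GH or SWIF convergence.
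\end{rmrk}

One would like to drop \eqref{ricci} or the bound on $|A|/H$. Neither is possible.

\begin{thm}\label{T3}
For all $r_0,T>0$ there are two sequences of regions foliated by smooth IMCF, with $R\ge0$, $|\Sigma_0^i|=4\pi r_0^2$, $H_i(\cdot,0)\le2/r_0$, $m_H(\Sigma_0^i)\ge0$ and $m_H(\Sigma^i_T)\to0$, that have no subsequence converging to the flat annulus in the GH or the SWIF sense. They have these properties.
\begin{enumerate}
\item The first lies in Allen's class $\mathcal M$ with fixed constants. Its leaves are umbilic and of bounded diameter, and
\[
\sup_t\int_{\Sigma_t^i}|Rc^i(\nu,\nu)|\,d\mu\to0,\qquad \sup_{i,t}\int_{\Sigma_t^i}Rc^i_-\log(e+Rc^i_-)\,d\mu<\infty .
\]
\item In the second, every leaf is intrinsically a round sphere, $H_i\to2/r$ and $Rc^i_-\to0$ uniformly, and $\sup_t\int_{\Sigma^i_t}|\mathring A|^2d\mu\to0$.
\end{enumerate}
\end{thm}

\begin{rmrk}
Let $\Phi\ge0$ be increasing. A bound on $\iint\Phi(Rc_-)\,d\mu\,dt$ gives stability if $\Phi(x)/(x\log x)\to\infty$, and it does not if $\Phi(x)=O(x\log x)$. The first sequence is a Kazaras--Xu drawstring, arranged to be compatible with a uniformly controlled IMCF. The shortcut in the second has a different cause, a concentrated shear of the flow lines.
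\end{rmrk}

Section \ref{S2} collects background. In Section \ref{S3} we put conformal coordinates on the leaves and estimate the conformal factor. The Gauss curvature of a single leaf is uncontrolled, so all estimates come from averaging in time. In Section \ref{S4} we show that the leaves become round and that the volumes converge. In Section \ref{S5} we bound $H$ from above by symmetrization and prove Theorems \ref{T1} and \ref{T2}. Section \ref{S6} contains the examples.

\section{Background on Convergence and on Surfaces}\label{S2}

\subsection{Uniform, GH and SWIF Convergence}
Uniform convergence of distance functions implies GH convergence \cite{BBI}. The SWIF distance $d_{\mathcal F}$ of \cite{SW} is the infimum, over distance preserving maps into a common complete metric space, of $\mathbf M(S_1)+\mathbf M(S_2)$, where $S_1+\partial S_2$ is the difference of the two image currents \cite{AK}. Here $S_1,S_2$ are integral currents and $\mathbf M$ is mass.

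\begin{lem}\label{upper}
Let $(M,g)$ be a compact Riemannian manifold, possibly with boundary, and let $g_i$ be smooth metrics on its interior. Suppose that $|Y|_{g_i}\to|Y|_g$ in $L^1$ for every smooth vector field $Y$, and that $d_{g_i}\le Cd_g^{1/2}+o(1)$ uniformly. Then a subsequence of $d_{g_i}$ converges uniformly to a pseudometric $d_\infty\le d_g$.
\end{lem}
\begin{proof}
The Arzel\`a--Ascoli argument gives a continuous limit $d_\infty$. The inequality $|Yd_{g_i}(x,\cdot)|\le|Y|_{g_i}$ passes to the limit in distributions. Hence $d_\infty(x,\cdot)$ is $1$-Lipschitz for $g$, and it vanishes at $x$.
\end{proof}

The next lemma is a variant of the estimate in the appendix of \cite{HLS}.

\begin{lem}\label{swif}
Let $(M^3,g)$ be compact and oriented, and let $d_0,d_1$ be metrics on $M$ with $cd_g\le d_j\le d_g$ for some $c>0$. If $\epsilon=\sup|d_0-d_1|$, then
\[
d_{\mathcal F}\big((M,d_0),(M,d_1)\big)\le4\epsilon\big(\Vol_g(M)+\operatorname{Area}_g(\partial M)\big).
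\]
\end{lem}
\begin{proof}
The maps $\iota_j(x)=d_j(x,\cdot)$ embed $(M,d_j)$ isometrically in $C^0(M)$. The homotopy $(1-s)\iota_0+s\iota_1$ is $\sqrt2$-Lipschitz on $(M\times[0,1],g+\epsilon^2ds^2)$. Up to sign, take $S_2$ and $S_1$ to be the images of $M\times[0,1]$ and $\partial M\times[0,1]$.
\end{proof}

\subsection{Potentials on the Sphere}
We regard $S^2\subset\R^3$ as $\C\cup\{\infty\}$. Put $\ell(x,y)=\log(2e/|x-y|)\ge1$, using the distance in $\R^3$. The Green function of mean zero is $G=\frac1{2\pi}\ell-\mathrm{const}$. For a kernel $k$ and a measure $\alpha$ we write $k*\alpha(y)=\int k(x,y)\,d\alpha(x)$, and we write $k*S$ when $\alpha=S\,d\sigma$. We use three standard facts. First,
\begin{equation}\label{trud}
\Big\|v-\fint v\,d\sigma\Big\|_{L^p(\sigma)}\le C\sqrt p\,\|\nabla v\|_{L^2}\qquad(2\le p<\infty).
\end{equation}
Second, following Brezis and Merle \cite{BM}, Jensen's inequality and the integrability of $e^{\ell(x,\cdot)}$ show that for $\alpha\ge0$ and concentric balls $\mathcal B_\delta\subset\mathcal B_{2\delta}$,
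\begin{equation}\label{bm}
\alpha(\mathcal B_{2\delta})\le1/p\quad\Longrightarrow\quad\int_{\mathcal B_\delta}e^{p\,\ell*\alpha}\,d\sigma\le C\big(p,\delta,\alpha(S^2)\big).
\end{equation}
Third, by Chen and Li \cite{CL}, a smooth conformal metric on $\C$ with curvature $1$ and finite area is the pullback of $\sigma$ by a similarity of $\C$.

\subsection{The Fiala--Hartman Inequality}
Let $(S^2,h)$ be smooth, with curvature $K$. Let $D$ be a point or a smooth closed disc, let $d=\operatorname{dist}(\cdot,D)$, and let $L(y)$ be the length of $\{d=y\}$. By \cite{F,H,ST} (see also \cite[Section 2]{BC}),
\[
L'(y)\le2\pi\chi(\{d\le y\})-\int_{\{d\le y\}}K
\]
in distributions on $(0,\max d)$, and there $\chi(\{d\le y\})\le1$. We use this in an integrated form, as in \cite[Section 2]{BC}. For every nonincreasing $\Psi\in C^2([0,\max d])$,
\begin{equation}\label{fiala}
\int_{S^2}\Psi(d)K+\int_{S^2\setminus D}\Psi''(d)\le2\pi\Psi(0)+2\pi\Psi(\max d)-\Psi'(0)|\partial D| .
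\end{equation}
Indeed, by Gauss--Bonnet we may add a constant so that $\Psi(\max d)=0$. Then multiply the differential inequality by $-\Psi'$ and integrate by parts.

\section{Estimates in Conformal IMCF Coordinates}\label{S3}

In Sections \ref{S3}--\ref{S5} the sequence satisfies the hypotheses of Theorem \ref{T1}. We usually omit the index $i$ and take $i$ large. Constants $C,c>0$ do not depend on $i$, and limits and $o(1)$ refer to $i\to\infty$.

\subsection{The Evolution Equations}
Use the flow lines to write $U_T=\Sigma\times(0,T)$, and set
\[
h_t=r^{-2}g_t,\qquad w=e^f=\tfrac12rH,\qquad u=1/w,\qquad\bar u=1/\bar w,\qquad B=\tfrac12\partial_th .
\]
Then $\hat g=u^2dr^2+r^2h_t$. The area measure $\rho$ of $h_t$ is independent of $t$ and has mass $4\pi$. We put $\omega_t=w^2\rho$. Unless stated otherwise, $\nabla$, $\Delta$, norms and the Gauss curvature $K$ refer to $h_t$. Since $|B|=|\mathring A|/H\le\Lambda$,
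\begin{equation}\label{bilip}
h_t\le\exp\Big(2\Big|\int_s^t\Lambda\Big|\Big)h_s .
\end{equation}
In particular, lengths and Dirichlet integrals at different times are uniformly comparable.

\begin{lem}\label{evol}
With $Q=|\nabla f|^2+2w^2|B|^2+\frac12r^2R\ge0$ we have
\begin{align}
K+\Delta f&=w^2+2\partial_tw^2+Q,\label{E}\\
r^2Rc(\nu,\nu)&=\Delta f-|\nabla f|^2-2\partial_tw^2-4w^2|B|^2.\label{ER}
\end{align}
Moreover $\fint w^2d\rho\to\bar w^2$ uniformly in $t$, the surface $\Sigma$ is a sphere, and $E(t):=\int Q\,d\rho$ satisfies $\int_0^TE\,dt\to0$.
\end{lem}
\begin{proof}
Multiplying $\partial_tH=-\Delta_g(1/H)-(|A|^2+Rc(\nu,\nu))/H$ by $r^2H$ gives \eqref{ER}. The Gauss equation reads
\begin{equation}\label{gauss}
\tfrac12r^2R=K-w^2+2w^2|B|^2+r^2Rc(\nu,\nu),
\end{equation}
and \eqref{E} follows. We have $\fint w^2d\rho=1-2m_H/r$, so integrating \eqref{E} gives Geroch's formula $16\pi m_H'/r=E+2\pi(2-\chi(\Sigma))$. Now use \eqref{mass}.
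\end{proof}

For comparison with \eqref{E}, note that $\bar w^2+2\partial_t\bar w^2=1$.

\subsection{Conformal Coordinates}
Mark three points of $\Sigma$. Let $F_t:(\Sigma,h_t)\to S^2$ be the oriented conformal map sending them to $0,1,\infty$. It depends smoothly on $t$ \cite{ES}. Write
\[
\sigma_t=F_t^*\sigma,\qquad h_t=e^{2\varphi_t}\sigma_t,\qquad X_t=\partial_tF_t\circ F_t^{-1}.
\]
Let $\ell_t,G_t$ be the pullbacks of $\ell,G$ by $F_t$. For a function $v_t$ at time $t$, let $\av{v_t}=\fint v_t\,d\sigma_t$, and put $\psi_t=\varphi_t-\av{\varphi_t}$. The constants in this section do not depend on the marked points.

\begin{lem}\label{conf}
Let $p\ge4$.
\begin{enumerate}
\item[(a)] $\partial_t\varphi=-\frac12(\operatorname{div}_\sigma X_t)\circ F_t$ and $\|X_t\|_{W^{1,p}}\le Cp\|B_t\|_{L^p(\sigma_t)}\le Cp\Lambda$.
\item[(b)] $|\partial_t\ell_t|\le C\Lambda\ell_t$. Hence $\ell_t\le C\ell_s$, and $F_t\circ F_s^{-1}$ is equicontinuous jointly in the point, $s$ and $t$.
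\item[(c)] There is $\tau_p>0$ with $\int e^{p|\varphi_t-\varphi_s|}d\sigma_s\le C$ whenever $|t-s|\le\tau_p$. Hence the measures $\sigma_t$ are uniformly absolutely continuous with respect to each other.
\item[(d)] Suppose that $\int_J\|B_t\|_{L^p(\sigma_t)}dt\to0$ for all $p$ on an interval $J$. Then, uniformly for $s,t\in J$, $F_t\circ F_s^{-1}\to\mathrm{id}$ uniformly and $\varphi_t-\varphi_s\to0$ in $\sigma_s$-measure. Also, for all $p$,
\[
\int_J\Big(\|\partial_t\varphi\|_{L^p(\sigma_t)}+\sup_x\|\partial_tG_t(x,\cdot)\|_{L^p(\sigma_t)}\Big)dt\to0 .
\]
\end{enumerate}
\end{lem}
\begin{proof}
Differentiating $h_t=e^{2\varphi_t}F_t^*\sigma$ gives $2B=e^{2\varphi}(2\partial_t\varphi\,\sigma_t+F_t^*\mathcal L_X\sigma)$. As $B$ is trace free, we get the formula for $\partial_t\varphi$, and the trace-free part of $\mathcal L_X\sigma$ has norm $2|B|$. This part is the operator $\bar\partial$ applied to $X$. Since $X$ vanishes at three points, the Calder\'on--Zygmund inequality, whose constant is $O(p)$, gives (a).

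Morrey's inequality gives
\begin{equation}\label{morrey}
|\partial_t\ell_t(x,y)|\le C\|X_t\|_{W^{1,p}}|F_t(x)-F_t(y)|^{-2/p}.
\end{equation}
Taking $p=4\ell_t(x,y)$ proves (b).

By (a), $\int\exp(c|\partial_t\varphi|/\Lambda)\,d\sigma_t\le C$. Let $I\subset(0,T)$ be a compact interval with $2p\int_I\Lambda\le c$, and let $Y<\infty$ be the supremum over $s,t\in I$ of the integral in (c). We have $d\sigma_s=e^{2(\varphi_{t'}-\varphi_s)}d\sigma_{t'}$. Jensen's inequality for the measure $\Lambda\,dt'$ on $I$, followed by Cauchy--Schwarz, gives
\[
Y\le\sup_{s,t'\in I}\int\exp\Big(\frac{c|\partial_t\varphi(\cdot,t')|}{2\Lambda(t')}\Big)d\sigma_s\le CY^{1/2}.
\]
This proves the bound in (c). Absolute continuity follows from Cauchy--Schwarz on finitely many short intervals. Finally, (d) follows from (a), (c) and \eqref{morrey} with exponent $4p$.
\end{proof}

By \eqref{trud}, part (c) and H\"older's inequality,
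\begin{equation}\label{fsmall}
\|f_t-\av{f_t}\|_{L^k(\sigma_s)}\le C\sqrt{kE(t)}\qquad(k\ge2,\ |t-s|\le\tau_4).
\end{equation}

\subsection{A Time-Averaged Green Formula}
Since $K\,d\rho=d\sigma_t-\Delta\varphi_t\,d\rho$, equation \eqref{E} gives
\begin{equation}\label{green}
\psi_t-(f_t-\av{f_t})=G_t*(\omega_t+2\partial_t\omega_t+Q\rho).
\end{equation}
Let $I\subset(0,T)$ be a compact interval and let $s\in I$. Let $\xi\ge0$ be smooth, supported in the interior of $I$, with $\int\xi=1$. Multiply \eqref{green} by $\xi$ and integrate by parts in $t$. This gives $\varphi_s=\mathrm{const}+Z_1+Z_2+Z_3$, where
\begin{equation}\label{rep}
\begin{aligned}
Z_1&=\int\xi(\varphi_s-\varphi_t)\,dt,\qquad Z_2=\int\xi(f_t-\av{f_t})\,dt,\\
Z_3&=\int\big[(\xi-2\xi')\,G_t*\omega_t-2\xi\,(\partial_tG_t)*\omega_t+\xi\,G_t*(Q\rho)\big]dt .
\end{aligned}
\end{equation}
We put $\omega_I=\int_I\Lambda\,\omega_t\,dt$.

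\begin{lem}\label{reg}
We have $\|\psi_s\|_{L^2(\sigma_s)}\le C$ for all $s$. If $p\ge4$ and $0<|I|\le\min\{\tau_{3p},\tau_4\}$, there is $\theta=\theta(p,|I|)>0$ such that, for $s\in I$ and concentric $\sigma_s$-balls,
\[
\omega_I(\mathcal B_{2\delta})\le\theta\quad\Longrightarrow\quad\int_{\mathcal B_\delta}e^{p|\psi_s|}d\sigma_s\le C(p,|I|,\delta).
\]
\end{lem}
\begin{proof}
Jensen's inequality and Lemma \ref{conf}(c) bound $\int e^{3p|Z_1|}d\sigma_s$. By \eqref{fsmall} and Minkowski's inequality, $\|Z_2\|_{L^k(\sigma_s)}\le C\sqrt k$ for all $k$, so every exponential moment of $Z_2$ is bounded. By Lemma \ref{conf}(b),
\[
|Z_3|\le C(|I|)\;\ell_s*\Big(\omega_I+\int_IQ\rho\,dt\Big).
\]
Thus $Z_1+Z_2+Z_3$ is bounded in $L^2(\sigma_s)$. It differs from $\psi_s$ by its own mean, which gives the first claim. The second follows from \eqref{bm}, $\int E\,dt\to0$ and H\"older's inequality.
\end{proof}

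\begin{lem}\label{equi}
For $\zeta\in C^\infty(S^2)$ we have $\big|\frac{d}{dt}\int\zeta\circ F_t\,d\omega_t\big|\le C_\zeta(\Lambda(t)+E(t))$.
\end{lem}
\begin{proof}
By \eqref{E}, the derivative equals
\[
\int(X_t\zeta)\circ F_t\,d\omega_t+\frac12\int\zeta\circ F_t\,(K+\Delta f-w^2-Q)\,d\rho .
\]
Here $\int\zeta\circ F_t\,K\,d\rho=\int\zeta\,d\sigma-\int\psi_t\,(\Delta_\sigma\zeta)\circ F_t\,d\sigma_t$ is bounded by Lemma \ref{reg}. The term with $\Delta f$ is at most $C_\zeta\sqrt E$, and $|X_t|\le C\Lambda$.
\end{proof}

\section{Convergence of the Leaves and of the Volume}\label{S4}

\subsection{Roundness of the Leaves}
We first find one round leaf. The blow-up follows the usual pattern for Liouville equations \cite{BM}. It produces a round sphere, but a part of the leaf might be lost at the point $\infty$. We exclude this with \eqref{fiala}.

\begin{lem}\label{bubble}
Every subsequence has a further subsequence for which there are a time $s$ and marked points with $e^{2\varphi_s}\to1$ in $L^{3/2}(\sigma_s)$.
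\end{lem}
\begin{proof}
We pass to subsequences freely. We may assume that $E(t)\to0$ for almost every $t$, and we call such times good.

\emph{Step 1: the choice of scale.} Fix $I$ and $\theta$ as in Lemma \ref{reg} with $p=4$, decreasing $\theta$ so that $\theta<\inf_i\omega_I(\Sigma)$. Fix $s_0\in I$. Moving the first two marked points changes $z=F_{s_0}$ by an arbitrary similarity of $\C$. So we can arrange that
\[
\omega_I(\{|z|\le1\})=\theta=\max_{z_0\in\C}\omega_I(\{|z-z_0|\le1\}).
\]
By Lemma \ref{conf}(b), the maps $F_t\circ F_s^{-1}$ converge uniformly to homeomorphisms fixing $\infty$. Identify $\Sigma$ with $S^2$ by $F_s$, for any $s\in I$. Lemma \ref{reg} shows that $e^{|\psi_s|}$ is bounded in $L^4_{loc}(\C)$. By Lemma \ref{equi}, the measures $\omega_t$ converge weakly, uniformly for $t\in I$, to a weakly continuous family $\omega_t^\infty$.

The set of $t$ with $\omega_t^\infty(\C)>0$ does not depend on $s$ and is open in $I$. It is nonempty by the normalization. Choose an interval $J=[s,s']$ inside it with $s$ good, and use $F_s$ as the identification from now on.

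\emph{Step 2: a round sphere appears.} Let $e^{2\psi_s}\rightharpoonup\varpi$ in $L^2_{loc}(\C)$. By Jensen's inequality, $\varpi$ has positive integral over every disc. We have
\[
\omega_t=a_i(t)\,e^{2(f_t-\av{f_t})}e^{2\psi_s}\,d\sigma
\]
for constants $a_i(t)$. For good $t\in J$ the middle factor tends to $1$ in every $L^k$, by \eqref{fsmall}. Hence $a_i(t)\to a(t)>0$ and $\omega_t^\infty=a(t)\varpi\,d\sigma$ on $\C$. By continuity this formula holds for all $t\in J$, with $a$ continuous.

For good $t\in J$ the logarithm of the density of $\omega_t$ is bounded in $L^2(\sigma)$, while $\int|B|^2d\omega_t\le E(t)\to0$. So $B_t\to0$ in measure. As $|B|\le\Lambda$, Lemma \ref{conf}(d) applies on $J$. Now use \eqref{rep} with $\xi$ supported in $J$. The terms $Z_1$, $Z_2$ and the last two terms of $Z_3$ tend to $0$ in $L^1(\sigma)$, and $G_t$ may be replaced by $G$. Therefore
\[
\psi_s\to\psi:=G*\int(\xi-2\xi')\,\omega_t^\infty\,dt\qquad\text{in }L^1(\sigma).
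\]
It follows that $\varpi=e^{2\psi}$. The measure on the right has mass $4\pi\int(\xi-2\xi')\bar w^2dt=4\pi$, so
\[
1-\Delta_\sigma\psi=\kappa e^{2\psi}\quad\text{on }\C,\qquad\kappa=\int(\xi-2\xi')\,a\,dt .
\]
Since $\psi$ does not depend on $\xi$, we get $a+2a'=\kappa$ on $J$.

By elliptic regularity, $e^{2\psi}\sigma$ is a smooth metric on $\C$ of curvature $\kappa$, and it has finite area. If $\kappa\le0$, its Euclidean area density would be a positive integrable subharmonic function on $\C$, which is impossible. So $\kappa>0$. By \cite{CL}, $\kappa e^{2\psi}\sigma$ is the pullback of $\sigma$ by a similarity, and in particular has area $4\pi$. The remaining mass
\[
b(t)=\omega_t^\infty(\{\infty\})=4\pi(\bar w^2-a/\kappa)
\]
satisfies $b+2b'=0$.

\emph{Step 3: $b(s)=0$.} The metrics $\tilde h_t=w_s^2h_t$ have area measure $\omega_s$. By \eqref{E}, their curvature satisfies
\begin{equation}\label{tildeK}
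\tilde K_t\,d\omega_s=\big(w^2+2\partial_tw^2+Q-\Delta(f_t+f_s)\big)d\rho .
\end{equation}
Let $\epsilon>0$ be small; constants below do not depend on it. By Cauchy--Schwarz, some circle $|z|=R_i\in[R_0,2R_0]$ has $\tilde h_s$-length at most $C\omega_s(\{R_0\le|z|\le2R_0\})^{1/2}$. So for $R_0$ fixed and large, the disc $D=\{|z|\le R_i\}$ satisfies
\[
|\partial D|_{\tilde h_s}\le\epsilon^2,\qquad\kappa\int_De^{2\psi}d\sigma\ge4\pi-\epsilon .
\]
Let $d_t$ be the $\tilde h_t$-distance to $D$, and put
\[
\eta_t=\big(1+\epsilon^{-1}e^{\int_s^t\Lambda}d_t\big)^{-1}.
\]
By \eqref{bilip}, $\eta_t$ is nonincreasing in $t$ and $c\eta_s\le\eta_t\le\eta_s$. Inequality \eqref{fiala} gives, for $t\in J$,
\begin{equation}\label{up}
\int\eta_t\tilde K_t\,d\omega_s\le2\pi+2\pi\min\eta_s+C\epsilon-c\epsilon^{-2}\int_{D^c}\eta_s^3\,d\omega_s .
\end{equation}

For a lower bound take the weight $\xi=c_1e^{t/2}(s'-t)$ on $J$, with $\int_J\xi=1$, so that $\xi-2\xi'\ge0$. Integrate \eqref{tildeK} against $\xi\eta_t$. The term with $Q$ is nonnegative. The Laplacian term tends to $0$, because $s$ is good and $\|\nabla\eta_t\|_{L^2}\le C/\epsilon$. On $D$ we have $\eta_t=1$, and integration by parts in $t$ shows that $w^2+2\partial_tw^2$ contributes
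\[
\Big(\int_J\xi(a+2a')\,dt\Big)\int_De^{2\psi}d\sigma+o(1)\ge4\pi-\epsilon-o(1).
\]
On $D^c$ it contributes
\[
\int_J\int_{D^c}\big[(\xi-2\xi')\eta_t-2\xi\,\partial_t\eta_t\big]d\omega_t\,dt-2\xi(s)\int_{D^c}\eta_s\,d\omega_s\ge-1-C\int_{D^c}\eta_s^3\,d\omega_s ,
\]
where we dropped the first integral and used Young's inequality. Comparing with \eqref{up}, for small $\epsilon$ and large $i$ we obtain
\[
\pi+\tfrac12c\epsilon^{-2}\int_{D^c}\eta_s^3\,d\omega_s\le2\pi\min\eta_s\le2\pi .
\]
Thus $\eta_s\ge\frac12$ everywhere and $\omega_s(D^c)\le C\epsilon^2$. Since $\epsilon$ is arbitrary, $b(s)=0$.

Now $b\equiv0$ on $J$, so the weak limit of $\omega_J$ has no atoms. Lemma \ref{reg}, applied to $J$, bounds $e^{|\psi_s|}$ in $L^4(S^2)$. Hence $e^{2\psi_s}\to e^{2\psi}$ in $L^{3/2}$. Since $\int e^{2\varphi_s}d\sigma=4\pi$, we get $e^{2\varphi_s}\to\kappa e^{2\psi}$ in $L^{3/2}$. Composing $F_s$ with the similarity from Step 2 finishes the proof.
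\end{proof}

\begin{prop}\label{round}
The marked points can be chosen so that, for every $p<\infty$,
\begin{gather}
\sup_t\|e^{\pm\varphi_t}-1\|_{L^p(\sigma_t)}\to0,\qquad\int_0^T\|B_t\|_{L^p(\sigma_t)}\,dt\to0,\label{r1}\\
\int_0^T\Lambda\,\|w^2-\bar w^2\|_{L^1(\rho)}\,dt\to0.\label{r2}
\end{gather}
\end{prop}
\begin{proof}
Suppose first that $e^{2\varphi_s}\to1$ in $L^{3/2}(\sigma_s)$ for some $s$. By \eqref{trud}, \eqref{bilip} and H\"older's inequality, $\|f_t-\fint f_t\,d\rho\|_{L^k(\rho)}\le C\sqrt{kE(t)}$ for all $t$ and $k\ge2$. With Lemma \ref{evol}, this shows that the bounded functions $t\mapsto\|w^2-\bar w^2\|_{L^1(\rho)}$ tend to $0$ in measure. This gives \eqref{r2}.

Since $\iint w^2|B|^2d\rho\,dt\to0$, it follows that $B\to0$ in measure for $d\rho\,dt$. By Lemma \ref{conf}(c) the same holds for $d\sigma_t\,dt$. As $|B|\le\Lambda$, this gives the second limit in \eqref{r1}. By Lemma \ref{conf}(d), $\varphi_t\to0$ in $\sigma_t$-measure uniformly in $t$. By \eqref{r2}, the measure $\int_0^T\Lambda\,\omega_t\,dt$ approaches a multiple of $d\sigma_s$ in total variation. So Lemma \ref{reg} bounds $\sup_t\int e^{p|\psi_t|}d\sigma_t$ for each $p$ and large $i$. The first limit in \eqref{r1} follows.

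By Lemma \ref{bubble} and what we have just shown, the infimum over marked points of $\|e^{2\varphi_{T/2}}-1\|_{L^{3/2}(\sigma_{T/2})}$ tends to $0$ along the whole sequence. Choose almost minimizing marked points and apply the above with $s=T/2$.
\end{proof}

From now on we use these marked points and identify $\Sigma$ with $S^2$ by $F_{T/2}$. By \eqref{r1}, the densities of $\rho$ and of the $\sigma_t$ with respect to each other tend to $1$ in every $L^p$. So ``convergence in every $L^p$'' has the same meaning for all these measures. The logarithms of the eigenvalues of $h_t$ relative to $h_{T/2}$ are at most $2\int_0^T|B|\,dt$ in size, and this is bounded and tends to $0$ in measure. Hence
\begin{equation}\label{hconv}
\sup_t\|h_t-\sigma\|_{L^p(\sigma)}\to0\quad(p<\infty),\qquad h_t\le Ce^{2\varphi_{T/2}}\sigma .
\end{equation}

\begin{lem}\label{alltimes}
Uniformly for $t\in(0,T)$, we have $(F_t)_*\omega_t\to\bar w^2d\sigma$ weakly. For each $t_1>0$, we have $w_t\to\bar w(t)$ in $L^2(\rho)$ uniformly for $t\in[t_1,T)$.
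\end{lem}
\begin{proof}
The first claim follows from \eqref{r2} and Lemma \ref{equi}. For a constant $k>0$, let $\Omega=\{f-\varphi>\log k\}$. By \eqref{E},
\[
2\partial_tw^2\,d\rho\le d\sigma_t+\Delta(f-\varphi)\,d\rho ,
\]
and $\int_\Omega\Delta(f-\varphi)\,d\rho\le0$. Hence, for bounded $k$ and almost every $t$,
\[
\frac d{dt}\int(w^2-k^2e^{2\varphi})_+\,d\rho\le2\pi+2k^2\int e^{2\varphi}|\partial_t\varphi|\,d\rho\le C\Lambda .
\]
Let $0<\delta<t_1\le t$. By \eqref{r2} there is $t'\in(t-\delta,t)$ with $\|w^2_{t'}-\bar w(t')^2\|_{L^1(\rho)}=o(1)$. Taking $k=\bar w(t')$ gives
\[
\int(w_t^2-\bar w(t)^2)_+\,d\rho\le o(1)+C\int_{t-\delta}^t\Lambda .
\]
Since $\delta$ is arbitrary and $\fint w_t^2d\rho\to\bar w^2$, the second claim follows.
\end{proof}

\subsection{Distances and Isoperimetry on the Leaves}
By \eqref{E}, $K-1=(1+2\partial_t)(w^2-\bar w^2)+Q-\Delta f$. Fix $\xi\in C_c^\infty(0,T)$. Integration by parts and \eqref{r2} give, uniformly over Lipschitz functions $\eta(x,t)$,
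\begin{equation}\label{weakK}
\Big|\iint\xi\eta\,(K-1)\,d\rho\,dt\Big|\le o(1)\Big(\sup|\eta|+\operatorname*{ess\,sup}\frac{|\partial_t\eta|}{\Lambda}+\sup_t\|\nabla\eta_t\|_{L^2}\Big).
\end{equation}
We apply this to functions of an $h_t$-distance $d$, for which $|\partial_td|\le\Lambda d$.

\begin{lem}\label{leafdist}
The distance functions of $h_t$ converge to $d_\sigma$ uniformly on $S^2\times S^2\times(0,T)$.
\end{lem}
\begin{proof}
By \eqref{hconv}, Morrey's inequality and \eqref{bilip}, these functions are uniformly $\frac12$-H\"older in space and equicontinuous in time. Let $d_t$ be a subsequential limit. By Lemma \ref{upper}, $d_t\le d_\sigma$. Fix $x$ and a smooth nonincreasing $\Psi$. Apply \eqref{fiala} with $D=\{x\}$, integrate against $\xi\ge0$, and use \eqref{weakK}. The limit is continuous in $t$, so for every $t$ the function $d=d_t(x,\cdot)$ satisfies
\[
\int(\Psi+\Psi'')(d)\,d\sigma\le2\pi\Psi(0)+2\pi\Psi(\max d).
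\]
Suppose that $\max d<L<\pi$. Taking $\Psi(y)=-\cos(L-y)$ on $[0,\max d]$ gives $\cos L+\cos(L-\max d)\le0$, which is false for $L$ close to $\max d$. So $\max d=\pi$. Now $\Psi(y)=-y$ gives $\fint d\,d\sigma\ge\pi/2=\fint d_\sigma(x,\cdot)\,d\sigma$. Hence $d=d_\sigma(x,\cdot)$.
\end{proof}

\begin{lem}\label{isop}
For all $t$, every smooth open set $\Omega\subset\Sigma$ with $\rho(\Omega)\le2\pi$ satisfies $|\partial\Omega|_{h_t}^2\ge c\,\rho(\Omega)$.
\end{lem}
\begin{proof}
By \eqref{bilip} it does not matter at which time lengths are measured. First let $\Omega$ be a disc of area $a\le a_0$, and let $d_t$ be the $h_t$-distance to $D=\Sigma\setminus\Omega$. Choose $L$ with $c_0L\le\max d_t\le L$ for all $t$, where $c_0>0$ depends only on $\Lambda$. With $\Psi(y)=(1-y/L)^2-1$, inequality \eqref{fiala} gives
\[
\int\Psi(d_t)K\,d\rho+2aL^{-2}\le-2\pi c_0+C|\partial\Omega|/L .
\]
Average this against a fixed $\xi\ge0$ of integral $1$. By \eqref{weakK}, the first term is at least $-a-o(1)(1+\sqrt a/L)$. For $a_0$ small and $i$ large we get $\pi c_0+aL^{-2}\le C|\partial\Omega|/L$. Hence $a\le C|\partial\Omega|^2$.

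For general $\Omega$ we may assume that $|\partial\Omega|$ is below a fixed small constant. By Lemma \ref{leafdist}, each boundary curve lies in a small $\sigma$-ball, so it bounds a disc of area at most $a_0$. These discs are nested or disjoint, and their total area is at most $C|\partial\Omega|^2<\pi$. The complement of their closures is connected, misses $\partial\Omega$, and has area greater than $2\pi$. So it misses $\Omega$, and $\rho(\Omega)\le C|\partial\Omega|^2$.
\end{proof}

\subsection{Convergence of the Volume}
We have no lower bound on $H$, so a large volume might be swept out in a short time. We exclude this by a duality argument.

\begin{prop}\label{vol}
We have $u\to\bar u$ in $L^1(d\rho\,dt)$ and in $L^1(d\sigma\,dt)$.
\end{prop}
\begin{proof}
Let $\gamma=\frac12(\rho+d\sigma)$, and define
\[
\gamma_t=e^{\varphi_t}\gamma,\quad\lambda(t)=\frac{4\pi+\gamma_t(\Sigma)}{\omega_t(\Sigma)},\quad P=G_t*(\lambda\omega_t-\gamma_t),\quad\eta=e^{P-\varphi}.
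\]
Then $(\Delta\log\eta)\rho=K\rho+\gamma_t-\lambda\omega_t$, and so $(\Delta\eta-K\eta)\rho\ge\eta(\gamma_t-\lambda\omega_t)$. Multiplying \eqref{E} by $u$ gives $\Delta u-Ku\le-w-4\partial_tw$. Pairing these inequalities, we find
\[
\int ue^P\,d\gamma\le\int\big((\lambda-1)w-4\partial_tw\big)\eta\,d\rho .
\]
Hence, for $0<t_1<T/2<t_2<T$,
\begin{equation}\label{dual}
\int_{t_1}^{t_2}\!\!\int ue^Pd\gamma\,dt\le\int_{t_1}^{t_2}\!\!\int(\lambda-1+4\partial_t\log\eta)\,w\eta\,d\rho\,dt-4\Big[\int w\eta\,d\rho\Big]_{t_1}^{t_2}.
\end{equation}

We first examine $\eta$; the limits in this paragraph are uniform in $t$. By \eqref{r1}, $\lambda\to2/\bar w^2$ and $G_t*\gamma_t\to0$ uniformly. Split $G=\min\{G,N\}+(G-N)_+$ with $N$ large, and use the weak convergence in Lemma \ref{alltimes}. This shows that $G_t*\omega_t\ge-o(1)$ and that $G_t*\omega_t\to0$ in every $L^p$. By \eqref{bm}, each exponential moment of $G_t*\omega_t$ is bounded for large $i$. So $P\ge-o(1)$, and $\eta\to1$ in every $L^p$.

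Next, \eqref{green} gives
\begin{align*}
\partial_t\log\eta={}&-\partial_t\varphi+(\partial_tG_t)*(\lambda\omega_t-\gamma_t)+\lambda'\,G_t*\omega_t-G_t*(\partial_t\varphi\,\gamma_t)\\
&+\tfrac\lambda2\big(\psi_t-f_t+\av{f_t}-G_t*\omega_t-G_t*(Q\rho)\big),
\end{align*}
and $|\lambda'|\le C(\Lambda+E)$. By Lemma \ref{conf}(d), \eqref{fsmall} and \eqref{r1}, each term tends to $0$ in $L^1((0,T);L^p)$ for every $p$. Since $w$ is bounded in $L^2(\rho)$, the term with $\partial_t\log\eta$ in \eqref{dual} tends to $0$.

At $t_1$, Cauchy--Schwarz gives $\int w\eta\,d\rho\le4\pi\bar w(t_1)+o(1)$. At $t_2$, Lemma \ref{alltimes} gives $\int w\eta\,d\rho=4\pi\bar w(t_2)+o(1)$. So the right side of \eqref{dual} is at most
\[
4\pi\int_{t_1}^{t_2}(2\bar u-\bar w-4\bar w')\,dt+o(1)=4\pi\int_{t_1}^{t_2}\bar u\,dt+o(1),
\]
uniformly in $t_1$ and $t_2$. Therefore $\limsup\iint u\,d\gamma\,dt\le4\pi\int_0^T\bar u\,dt$. By \eqref{r2}, $u\to\bar u$ in measure, so $\iint(\bar u-u)_+\,d\gamma\,dt\to0$. Together these give the claim.
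\end{proof}

\section{Stability of the PMT and the RPI}\label{S5}

\subsection{Ruling Out Shortcuts}
Hypothesis \eqref{ricci} is used only in the next lemma. The proof is a symmetrization argument of the type introduced by Talenti \cite{Ta} and Bandle \cite{Ba}.

\begin{lem}\label{Hbound}
If \eqref{ricci} holds, then $\int_0^T(\bar u-\min_\Sigma u_t)_+\,dt\to0$.
\end{lem}
\begin{proof}
The integrand is bounded, so it suffices to treat $[t_1,t_2]\subset(0,T)$. With $V=r^2Rc_-$, multiplying \eqref{ER} by $u$ gives
\begin{equation}\label{sub}
4\partial_tw+\Delta u\le Vu .
\end{equation}
For $a\in[0,4\pi]$, let $u^*(a,t)$ be the nondecreasing rearrangement of $u_t$ with respect to $\rho$, and let $V^*(a,t)$ be the nonincreasing rearrangement of $V_t$. The function $u^*$ is continuous in $a$, and locally Lipschitz for $0<a<4\pi$. Set
\[
\mathcal W(a,t)=\max_{\rho(\Omega)=a}\int_\Omega w_t\,d\rho\le C\sqrt a .
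\]
The maximum is attained by any set $\Omega$ of area $a$ between $\{u<u^*(a)\}$ and $\{u\le u^*(a)\}$. The function $\mathcal W$ is locally Lipschitz in $t$. Wherever $\partial_t\mathcal W$ exists it equals $\int_\Omega\partial_tw\,d\rho$, because $\Omega$ is a competitor at nearby times.

Let $a\le a_1<1$. If $u^*(a)$ is a regular value of $u_t$, then Cauchy--Schwarz, the coarea formula and Lemma \ref{isop} give
\[
\int_\Omega\Delta u\,d\rho=\int_{\partial\Omega}|\nabla u|\ge|\partial\Omega|^2\,\partial_au^*\ge c\,a\,\partial_au^* .
\]
For almost every other $a$, Sard's theorem gives $\partial_au^*=0$, while $\int_\Omega\Delta u\,d\rho\ge0$ always. By Lemma \ref{alltimes}, $u^*(a_1,t)\to\bar u(t)$ uniformly on $[t_1,t_2]$. Integrating \eqref{sub} over $\Omega$ therefore gives, almost everywhere,
\[
4\partial_t\mathcal W+c\,a\,\partial_au^*\le C\int_0^aV^* .
\]
Integrate first in $t$ and then against $da/a$ on $(0,a_1)$:
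\[
\int_{t_1}^{t_2}\big(u^*(a_1,t)-\min u_t\big)dt\le C\sqrt{a_1}+C\int_{t_1}^{t_2}\!\!\int_0^{a_1}V^*\log\frac{a_1}a\,da\,dt .
\]
The set where $V^*\le a^{-1/2}$ contributes at most $4\sqrt{a_1}$ to the inner integral. Elsewhere $V^*>a_1^{-1/2}$ and $\log(a_1/a)\le2\log V^*$. So the right side is at most
\[
C\sqrt{a_1}+C\int_{t_1}^{t_2}\!\!\int_{\{V>a_1^{-1/2}\}}V\log V\,d\rho\,dt .
\]
Let $i\to\infty$ and then $a_1\to0$, using \eqref{ricci}.
\end{proof}

\begin{lem}\label{lower}
If $\int_0^T(\bar u-\min_\Sigma u_t)_+\,dt\to0$, then $d_i\ge\bar d-o(1)$ uniformly.
\end{lem}
\begin{proof}
Put $\zeta=\int_{r_0}^r\bar u\,dr$ and $\zeta_i=\int_{r_0}^r\min\{\bar u,\min_\Sigma u\}\,dr$, viewed as functions of $t$. Then $\zeta_i\to\zeta$ uniformly and $\hat g^i\ge d\zeta_i^2+r^2h_t$. Only curves of length at most $\operatorname{diam}\bar g$ need be considered. Cut such a curve into $n$ arcs of equal length. Along each arc $\zeta_i$ varies by at most $C/n$, so for large $i$ the same is true of $t$.

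Consider an arc from $(x,t')$ to $(y,t'')$, and let $t_*$ be the largest time it reaches. By \eqref{bilip}, $r^2h_t\ge(1-\epsilon_n)^2r(t_*)^2h_{t_*}$ along it, where $\epsilon_n\to0$ as $n\to\infty$. So its length is at least
\[
(1-\epsilon_n)\big(|\zeta_i(t')-\zeta_i(t'')|^2+r(t_*)^2d_{h_{t_*}}(x,y)^2\big)^{1/2}.
\]
We have $\bar g\le d\zeta^2+r(t_*)^2\sigma$ for $t\le t_*$. By Lemma \ref{leafdist}, the length is thus at least $(1-\epsilon_n)\bar d\big((x,t'),(y,t'')\big)-o(1)$. Sum over the arcs, let $i\to\infty$, and then let $n\to\infty$.
\end{proof}

\subsection{Proofs of the Main Theorems}

\begin{proof}[Proof of Theorem \ref{T1}]
Part (a) is \eqref{hconv} and Lemma \ref{leafdist}. Part (b) is Proposition \ref{vol}, since $1/H=ru/2$ and the volume form is $r^2u\,d\rho\,dr$.

For (c), fix $\delta>0$ and let $x\in S^2$ and $t<t'$. By Proposition \ref{vol}, some flow line through the $\sigma$-ball $\mathcal B_\delta(x)$ has length at most $C(t'-t)+o(1)$ between the times $t$ and $t'$, uniformly in $x,t,t'$. With Lemma \ref{leafdist} this gives $d_i\le C\bar d+C\delta+o(1)$, and hence $d_i\le C\bar d+o(1)$. By (a) and (b), $|Y|_{\hat g^i}\to|Y|_{\bar g}$ in $L^1$ for all smooth $Y$. Now apply Lemma \ref{upper} to every subsequence.
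\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Theorem \ref{T1}(c) and Lemmas \ref{Hbound} and \ref{lower} give $\epsilon_i:=\sup|d_i-\bar d|\to0$, and hence GH convergence. The volumes converge by Theorem \ref{T1}(b).

For large $i$ the region $U_T^i$ has finite volume and leaves of bounded area, so it carries an integral current. It is precompact, by \eqref{bilip} and because almost every flow line has finite length. Apply Lemma \ref{swif} on $M=S^2\times[t_1,t_2]$, with $g=\hat g^i+\bar g$ and the restrictions of $d_i$ and $\bar d$. By \eqref{hconv}, the area form of $h_t+\sigma$ is at most $C(d\rho+d\sigma)$. So $\operatorname{Area}_g(\partial M)\le C$, and by Proposition \ref{vol},
\[
\Vol_g(M)\le C\iint(u+\bar u)(d\rho+d\sigma)\,dt\le C .
\]
The SWIF distance from $U^i_T$ to the model is therefore at most $C\epsilon_i$ plus the volumes of the complements of $M$ in the two spaces. Let $t_1\to0$ and $t_2\to T$ to get the bound $C\epsilon_i$.
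\end{proof}

\section{Examples and Remaining Questions}\label{S6}

We now prove Theorem \ref{T3}. Let $h_t$ be metrics on $S^2$ with a fixed area form of mass $4\pi$, and let $w=e^f$ be any positive function. Then the level sets of $t$ in $w^{-2}dr^2+r^2h_t$ move by IMCF with $H=2w/r$, and \eqref{E}, \eqref{ER} and \eqref{gauss} hold as identities. In this section $\nabla$ and $\Delta$ refer to $\sigma$.

\subsection{A Bump and a Corrector}
We use a doubly logarithmic profile, as in \cite{KX1}. Let $N$ be the north pole and let $\ell_N=\ell(\cdot,N)$, so that $\Delta\ell_N=\frac12$ away from $N$. Fix a smooth concave $\Gamma$ on $[0,\infty)$ with $\Gamma(0)=0$ and $\Gamma=1$ on $[1,\infty)$. Put
\[
\beta=\Gamma(i^{-1}\log\ell_N),\qquad k=\frac{\mathbf 1_{\{\ell_N\le e^i\}}}{i\,\ell_N\,|x-N|}.
\]
Then $\beta$ is smooth, $0\le\beta\le1$, $\beta=1$ near $N$, and $\beta\to0$ pointwise away from $N$. Since $\beta$ is a concave function of $\ell_N$, direct differentiation gives
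\begin{equation}\label{beta}
\Delta\beta\le C/i,\qquad|\nabla\beta|+|x-N||\nabla^2\beta|\le Ck,\qquad|\Delta\beta|\le C/i+Cik^2 .
\end{equation}
In particular $\Delta\beta\to0$ in $L^1$. Integration in polar coordinates gives $\int\ell_Nk^2\,d\sigma=2\pi/i$. On a circle of latitude with $|x-N|\le1$, the mean of $\ell(\cdot,y)$ is at most $\ell_N+C$ for every $y$. Hence $\sup\ell*k^2\le C/i$.

Let $S$ be smooth with $0\le S\le C(k^2+\beta)$. Then $\fint S\,d\sigma\to0$, and $\Xi=G*S\to0$ uniformly. Choose $n=n_i\to\infty$ with $n\sup|\Xi|\le\frac12$, and let $\zeta=n^{-1}\log(1+n\Xi)$. Then $\zeta\to0$ uniformly, and
\begin{equation}\label{corr}
-\Delta\zeta-n|\nabla\zeta|^2=\frac{S-\fint S\,d\sigma}{1+n\Xi}\ge\tfrac23S-o(1).
\end{equation}
Below, $\epsilon_i\ge2\sup|\zeta|$ tends to $0$ slowly. The $o(1)$ terms do not depend on its choice.

\subsection{The Two Sequences}

\begin{ex}[A drawstring along a flow line]\label{ex1}
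Choose $C_0$ with $e^{4y}(1+4y/T)\le1+C_0y$ for $y\in[0,1]$, and take $S=3|\nabla\beta|^2+2C_0\beta$. Let
\[
h_t=e^{2\beta+2c_i}\sigma,\qquad f=\tfrac tT\beta-\zeta-\epsilon_i ,
\]
where $c_i\le0$ makes the area $4\pi$; note that $c_i\to0$. Then $B=0$. By \eqref{E}, \eqref{beta} and \eqref{corr},
\begin{align*}
\tfrac12e^{2\beta+2c_i}r^2R&=1-(1-\tfrac tT)\Delta\beta-\Delta\zeta-|\nabla f|^2-e^{2\beta+2c_i}w^2(1+\tfrac{4\beta}T)\\
&\ge1-o(1)+\tfrac23S-2|\nabla\beta|^2-e^{-\epsilon_i}(1+C_0\beta)\\
&\ge1-e^{-\epsilon_i}-o(1).
\end{align*}
So $R\ge0$ if $\epsilon_i\to0$ slowly enough. The functions $f$ are uniformly bounded and the $h_t$ are uniformly bi-Lipschitz to $\sigma$. Also $w\le1$ at $t=0$, and $w\to1$ away from $N$. Thus the regions lie in $\mathcal M$ with fixed constants, the leaves have bounded diameter, $m_H(\Sigma_0)\ge0$ and $m_H(\Sigma_T)\to0$.

By \eqref{ER} and \eqref{corr}, $Rc_-\le C(|\Delta\beta|+\beta)+o(1)$, which tends to $0$ in $L^1$. Integrating \eqref{ER} gives $\int Rc(\nu,\nu)\,d\mu\le0$, so $Rc(\nu,\nu)\to0$ in $L^1$ uniformly in $t$. By \eqref{beta}, $\log(e+Rc_-)\le C\ell_N$, and hence
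\[
\int Rc_-\log(e+Rc_-)\,d\mu\le C\int(1+ik^2)\,\ell_N\,d\sigma\le C .
\]

The metrics $\hat g^i$ converge almost everywhere to the flat metric $\bar g$. However, the length of the flow line over $N$ tends to $\int_{r_0}^{r(T)}e^{-t/T}dr$, which is less than the flat distance $r(T)-r_0$ between its endpoints.
\end{ex}

\begin{ex}[A shortcut made by shear]\label{ex2}
This example is quasi-spherical in the sense of Bartnik \cite{Bar}. Let $x_1$ be a coordinate function of $\R^3$ vanishing at $N$, and let $\nabla^\perp$ be the gradient rotated by a right angle. Put
\[
Z=\nabla^\perp x_1,\qquad Y=\nabla^\perp\big((1-\beta)x_1\big).
\]
The field $Z$ generates a rotation and $Z(N)\ne0$. The field $Y$ is divergence free, vanishes near $N$, is uniformly bounded, and tends to $Z$ away from $N$. The trace-free Hessian of $x_1$ vanishes and $|x_1|\le|x-N|$, so \eqref{beta} gives $|\mathcal L_Y\sigma|\le Ck$.

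Let $\Theta_t$ be the flow of $Y$, take $S=6|\frac12\mathcal L_Y\sigma|^2$, and define
\[
h_t=\Theta_t^*\sigma,\qquad f=-\zeta\circ\Theta_t-\epsilon_i .
\]
The leaves are round, $w^2\le e^{-\epsilon_i}$, and $w\to1$ uniformly. Also $|B|^2=\frac16S\circ\Theta_t\to0$ in $L^1$, uniformly in $t$. In the variable $y=\Theta_t(x)$, equations \eqref{ER} and \eqref{corr} give
\begin{align*}
r^2Rc(\nu,\nu)&=-\Delta\zeta-|\nabla\zeta|^2+4w^2Y\zeta-\tfrac23w^2S\\
&\ge(n-1)|\nabla\zeta|^2-C|\nabla\zeta|-o(1)\ge-o(1).
\end{align*}
By \eqref{gauss}, $\frac12r^2R\ge1-e^{-\epsilon_i}-o(1)$, so $R\ge0$ if $\epsilon_i\to0$ slowly enough. The Hawking masses are nonnegative and tend to $0$.

In the coordinates $(y,t)$ the metric is $w^{-2}dr^2+r^2|dy-Y\,dt|_\sigma^2$. It converges almost everywhere to $dr^2+r^2|dy-Z\,dt|_\sigma^2$, which is the flat annulus in rotating coordinates. The length of the curve $y=N$ from time $0$ to time $t$ tends to $r(t)-r_0$. For small $t>0$ its endpoints lie on different rays of the flat annulus, so their flat distance is strictly larger.
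\end{ex}

\begin{proof}[Proof of Theorem \ref{T3}]
It remains to show that convergence fails. In both examples the metrics are uniformly bi-Lipschitz to a flat metric on $M=S^2\times[0,T]$, with distance $\bar d$, and converge to it almost everywhere. By Lemma \ref{upper}, every subsequence has a further subsequence whose distances converge uniformly to a metric $d_\infty$ with $c\bar d\le d_\infty\le\bar d$. By Lemma \ref{swif}, it converges to $(M,d_\infty)$ in the SWIF sense as well as the GH sense. The shortcuts show that $d_\infty\ne\bar d$.

If $(M,d_\infty)$ were isometric to $(M,\bar d)$, the identity would be a $1$-Lipschitz surjection between isometric compact metric spaces. Such a map is an isometry \cite[Theorem 1.6.15]{BBI}, which is a contradiction. Since GH and SWIF limits are unique up to isometry, the theorem follows.
\end{proof}

\begin{rmrk}
Two questions about the bound on $|A|/H$ are not settled here. Example \ref{ex2} shows that it cannot be replaced in Theorem \ref{T2} by a bound in $L^2(\Sigma_t)$. We do not know whether a bound in $L^p(\Sigma_t)$ with $2<p<\infty$ suffices. We also do not know whether the volume convergence in Theorem \ref{T1} holds on compact time intervals with no such bound at all.
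\end{rmrk}

\end{document}
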